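\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\kbar}{\overline{k}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Jacobians and Kummer surfaces in characteristic two]{Explicit Jacobians and Kummer surfaces in characteristic two via the factorisation of a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonzalez-Hernandez used computer algebra to describe the Jacobian of a genus two curve in characteristic two by $72$ quadrics in $\PP^{15}$, and a partial desingularisation of its Kummer surface by three quadrics in $\PP^5$. We give a short proof of this theorem that can be checked by hand. The factorisation of one conic produces a $4\times4$ matrix of functions on the Jacobian, and all the equations are obtained from this matrix in closed form. We prove that they generate the homogeneous ideal, and we find the singularities of the surface in $\PP^5$ in a single affine chart.
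\end{abstract}

\maketitle

\section{Introduction}

The Kummer surface of a genus two curve is the quotient of its Jacobian by the involution $-1$. In characteristic different from two, both surfaces have well-known models over the field of definition of the curve. The Jacobian is cut out by $72$ quadrics in $\PP^{15}$, found by Flynn \cite{Fly}, and the Kummer surface is a quartic whose minimal resolution is an intersection of three quadrics in $\PP^5$ \cite{CF,FTvL}.

In characteristic two, the Kummer surface is still a quartic, with equations due to Duquesne \cite{Duq} and M\"uller \cite{Mul}. Its singularities were determined by Katsura \cite{Kat}, and a partial resolution was studied by Schr\"oer \cite{Sch}. The purpose of this article is to give a simple proof of the main theorem of Gonzalez-Hernandez \cite{GH}, which supplies the other two models.

\begin{theorem}\label{main}
Let $\calJ$ be the Jacobian of a genus two curve over a field $k$ of characteristic two. Over $k$, the surface $\calJ$ is isomorphic to the intersection of $72$ explicit quadrics in $\PP^{15}$, and its Kummer surface has a partial desingularisation which is the complete intersection of three explicit quadrics in $\PP^5$.
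\end{theorem}

The full statements, with the equations, the singularities and the comparison with characteristic zero, are Theorems \ref{thY} and \ref{thJ}. They contain Theorems 3.1 and 4.1 of \cite{GH}, where $k$ is assumed to be perfect.

The proof in \cite{GH} modifies a basis of functions in characteristic zero until it reduces well modulo two. It then finds the relations by interpolation, in one case among $8374$ monomials. The equations are kept in separate files, and the singularities are checked with Magma. Katsura and Kond\=o \cite{KK} had already obtained intersections of three quadrics, and their singularities, over an algebraically closed field. They start from a quadratic line complex, with a different normal form for each $p$-rank.

We also use a line complex. The relation between line complexes and Kummer surfaces goes back to Kummer and Klein, and we borrow its main ideas: the lines of the complex through a point of the Kummer surface form a reducible conic, and the singular points of these conics form the surface in $\PP^5$. Our complex is an integral variant of the one in \cite[Chapter 17]{CF}.

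The simplification comes from two observations. First, the two factors $\ell,\bar\ell$ of the conic can be written down directly from the curve, and the entries of $\ell\otimes\bar\ell$ provide the coordinates of $\PP^{15}$ that are hard to find in characteristic two (Section \ref{seccomplex}). This is close in spirit to the models in $\PP^3\times\PP^3$ of Flynn and Khuri-Makdisi \cite{FK}. Second, in characteristic two the singular point of the conic attached to $\xi\in\PP^3$ is $\xi\wedge N\xi$, for a constant matrix $N$ (Section \ref{sectwo}). Hence the relations on $\calJ$ are governed by the minors of a $2\times 4$ matrix (Section \ref{secJ}), and the third quadric in $\PP^5$ is the classical tetrahedral complex of $N$ (Section \ref{secY}). In Section \ref{seclift} we compare with characteristic zero and treat one exceptional case over $\FF_2$.

No result of \cite{GH}, \cite{KK}, \cite{Kat} or \cite{Sch} is used. Apart from textbook facts, we need only the Eagon--Northcott resolution. The classical model in characteristic zero enters only when we compare ours with it.

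\section{The line complex of a genus two curve in any characteristic}\label{seccomplex}

Let $\calC\colon y^2+g(x)y=f(x)$, with $\deg g\le3$ and $\deg f\le 6$, be a smooth curve of genus two over a field $k$. Let $\calJ$ be its Jacobian, $\iota$ the involution $-1$, and $X=\calJ/\langle\iota\rangle$ the \textbf{Kummer surface}. The map $(P_1,P_2)\mapsto[P_1+P_2-K_\calC]$ identifies $k(\calJ)$ with the field of symmetric functions of two points $(x_1,y_1)$, $(x_2,y_2)$ of $\calC$, and $\iota$ acts by the hyperelliptic involution on both points. Let $\Theta_\pm$ be the images of $\calC\times\{\infty_\pm\}$, and put
\[
R_n=\calL\big(n(\Theta_++\Theta_-)\big),\qquad R=\bigoplus_{n\ge0}R_n .
\]
Over $\kbar$, the divisor $\Theta_++\Theta_-$ is linearly equivalent to twice a theta divisor. It is therefore ample and base point free, its self-intersection is $8$, its class is fixed by translation by $2$-torsion points, and $\dim R_n=4n^2$ for $n\geq1$ \cite[\S\S6, 16]{Mum}. In particular $\calJ=\operatorname{Proj}R$ and $X=\operatorname{Proj}R^\iota$.

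In this section the curve has the form
\begin{equation}\label{model}
y^2+gy=cg^2+(1+4c)h,\qquad g=x^3+g_1x+g_0,\qquad h=h_2x^2+h_1x+h_0,
\end{equation}
with $1+4c\neq0$. Choose $\eta$ in a separable closure of $k$ with $\eta^2+\eta=c$, and set
\[
v=\frac{y-\eta g}{1+2\eta},\qquad \bar v=-g-v,\qquad\text{so that}\qquad v\bar v=-h .
\]
The hyperelliptic involution exchanges $v$ and $\bar v$, and so does the conjugation $\eta\mapsto-1-\eta$. Write $v_i,\bar v_i$ for the values at $(x_i,y_i)$. Then
\[
\xi=(\xi_0,\xi_1,\xi_2,\xi_3)=\Big(x_1x_2,\ -x_1-x_2,\ 1,\ h_2+\frac{(v_1-v_2)(\bar v_1-\bar v_2)}{(x_1-x_2)^2}\Big)
\]
consists of $\iota$-invariant elements of $k(\calJ)$. These are the usual Kummer coordinates, up to a linear change. Expanding the product gives
\begin{equation}\label{xi3}
-(x_1-x_2)^2\xi_3=v_1\bar v_2+\bar v_1v_2+2h_0+h_1(x_1+x_2)+2h_2x_1x_2 .
\end{equation}

\begin{proposition}\label{quartic}
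The $\xi_i$ form a basis of $R_1$, and they map $\calJ$ onto a quartic surface.
\end{proposition}

\begin{proof}
The quotient $(v_1-v_2)/(x_1-x_2)$ and its conjugate have no pole along the diagonal of $\calC\times\calC$, and the other component of $x_1=x_2$ is contracted in $\calJ$. So the $\xi_i$ can have poles only along $\Theta_\pm$. At infinity $x$ has a simple pole and $v,\bar v$ have poles of order at most three, so \eqref{xi3} shows that all the $\xi_i$ lie in $R_1$.

As $1,v_1,v_2,v_1v_2$ are independent over $\kbar(x_1,x_2)$, equation \eqref{xi3} also shows that $\xi_3\notin\kbar(x_1,x_2)$. Hence the $\xi_i$ form a basis, and they define a finite morphism. Its degree is a proper divisor of $[k(\calJ):k(\xi_0,\xi_1)]=4$, and it is even because of $\iota$. So the image has degree $8/2=4$.
\end{proof}

Let $V=k^4$, with basis $e_0,\dots,e_3$. We extend scalars without changing the notation. On $\bigwedge^2V$ we have the coordinates $p_{ij}(z\wedge w)=z_iw_j-z_jw_i$, which we rename
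\[
(s_0,s_1,s_2)=(p_{12},p_{20},p_{01}),\qquad (r_0,r_1,r_2)=(p_{30},p_{31},p_{32}).
\]
Our \textbf{line complex} is defined by the two quadratic forms
\begin{equation}\label{GQ}
\begin{aligned}
G&=r_0s_0+r_1s_1+r_2s_2,\\
Q&=r_0s_1+r_1s_2+r_2^2-r_2(g_0s_0+g_1s_1)-h_0s_0^2-h_1s_0s_1-h_2s_1^2 .
\end{aligned}
\end{equation}
The quadric $G=0$ is the Grassmannian of planes in $V$, and the polar form $\langle\ ,\,\rangle$ of $G$ satisfies $\langle z\wedge w,z'\wedge w'\rangle=-\det(z,w,z',w')$. We define an endomorphism $\Phi$ of $\bigwedge^2V$ and a third quadratic form $H$ by
\[
Q(p+p')-Q(p)-Q(p')=\langle\Phi p,p'\rangle,\qquad H(p)=G(\Phi p)+g_1G(p).
\]

Now let $(s,r)$ be the coordinates of $\xi\wedge z$, viewed as linear forms in $z$. Since $\xi_0s_0+\xi_1s_1+s_2=0$, there are unique linear forms $\lambda_1,\lambda_2$ with $s_i=\lambda_1x_1^i+\lambda_2x_2^i$ for $i=0,1,2$. Put
\[
\ell=r_2+\lambda_1v_1+\lambda_2v_2,\qquad \bar\ell=r_2+\lambda_1\bar v_1+\lambda_2\bar v_2 .
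\]
The coefficients $\ell_i=\ell(e_i)$ and $\bar\ell_i=\bar\ell(e_i)$ are symmetric in the two points. Both forms vanish at $z=\xi$, and they are linearly independent because $r_2,\lambda_1,\lambda_2$ are and $v\ne\bar v$.

\begin{proposition}\label{factor}
We have $Q(\xi\wedge z)=\ell(z)\bar\ell(z)$.
\end{proposition}

\begin{proof}
After subtracting a multiple of $\xi$ from $z$, we may assume that $z_2=0$. Then $z=(s_1,-s_0,0,-r_2)$, so $r_0=\xi_3s_1+\xi_0r_2$ and $r_1=-\xi_3s_0+\xi_1r_2$. Therefore
\[
r_0s_1+r_1s_2=\xi_3(s_1^2-s_0s_2)+r_2(\xi_0s_1+\xi_1s_2)=-\lambda_1\lambda_2(x_1-x_2)^2\xi_3-r_2(\lambda_1x_1^3+\lambda_2x_2^3).
\]
Substituting in $Q$ and using \eqref{xi3}, we get
\[
Q(\xi\wedge z)=r_2^2-r_2\big(\lambda_1g(x_1)+\lambda_2g(x_2)\big)-\lambda_1^2h(x_1)-\lambda_2^2h(x_2)+\lambda_1\lambda_2(v_1\bar v_2+\bar v_1v_2).
\]
This is $\ell\bar\ell$, because $v+\bar v=-g$ and $v\bar v=-h$.
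\end{proof}

The matrix announced in the abstract is
\begin{equation}\label{T}
T_{ij}=\frac{(1+\eta)\,\ell_i\bar\ell_j+\eta\,\bar\ell_i\ell_j}{1+2\eta}\qquad(0\le i,j\le3).
\end{equation}
We also regard it as the bilinear form $T(z,w)=\sum T_{ij}z_iw_j$.

\begin{proposition}\label{propT}
The entries of $T$ lie in $R_2$, the involution $\iota$ transposes $T$, and $T(z,z)=Q(\xi\wedge z)$.
\end{proposition}

\begin{proof}
Both $\iota$ and the conjugation of $\eta$ exchange $\ell$ and $\bar\ell$. So the former transposes $T$ and the latter fixes it, which shows that $T$ is defined over $k$. By Proposition \ref{factor}, $T(z,z)=Q(\xi\wedge z)$, and $\ell_i\bar\ell_i$ and $\ell_i\bar\ell_j+\ell_j\bar\ell_i$ are quadratic forms in $\xi$. Thus $\ell_i\bar\ell_j$ and $\ell_j\bar\ell_i$ have their sum in $R_2$ and their product in $R_4$. It follows that the poles of each are bounded by $2(\Theta_++\Theta_-)$.
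\end{proof}

\section{The Kummer surface in characteristic two}\label{sectwo}

From now on $k$ has characteristic two. The Jacobian is \textbf{ordinary}, \textbf{almost ordinary} or \textbf{supersingular} according to whether $\calJ[2](\kbar)$ has four, two or one elements.

We first put $\calC$ in the form \eqref{model}. If $\deg g<3$, choose $\gamma\in k$ with $g(\gamma)\ne0$ and take $1/(x-\gamma)$ as the new coordinate. Multiplication by $(x_1-\gamma)^n(x_2-\gamma)^n$ identifies the new $R_n$ with the old one. Such a $\gamma$ exists unless $k=\FF_2$ and $g=x^2+x$, a case that we leave for Section \ref{seclift}. Next, rescale $y$ to make $g$ monic, translate $x$ to remove its quadratic term, and let $c$ be the coefficient of $x^6$ in $f$. Finally, replacing $y$ by $y+q(x)$ with $\deg q\le2$ changes $f$ into $f-gq-q^2$, and the coefficients of $q$ can be chosen in turn to remove $x^5,x^4,x^3$ from $f-cg^2$.

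The smoothness of the curve $v^2+gv=h$ says that
\begin{equation}\label{smooth}
\text{there are no }\alpha,\beta\in\kbar\text{ with}\quad g(\alpha)=0,\quad g'(\alpha)\beta=h_1,\quad \beta^2=h(\alpha).
\end{equation}
If $g_0\ne0$, then $g$ has three distinct non-zero roots, since $\alpha g'(\alpha)=g_0$ at each root $\alpha$. If $g_0=0$, then $g=x(x+\sqrt{g_1})^2$, and \eqref{smooth} forces $h_1\neq0$.

Differentiating $Q$, we find
\begin{gather}
\Phi(s;r)=(s_1,\ s_2,\ g_0s_0+g_1s_1;\ \ g_0r_2+h_1s_1,\ r_0+g_1r_2+h_1s_0,\ r_1),\label{Phi}\\
H=r_0(s_2+g_1s_0)+g_0(r_1s_0+r_2s_1)+h_1(s_1^2+s_0s_2).\label{H}
\end{gather}
The special feature of characteristic two is that $\Phi$ comes from an endomorphism of $V$. Comparing the six coordinates, one sees that
\begin{equation}\label{N}
\Phi(z\wedge w)=Nz\wedge w+z\wedge Nw,\qquad\text{where}\quad Nz=(g_0z_2,\ z_0+g_1z_2,\ z_1,\ h_1z_2).
\end{equation}
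Let $b=\xi\wedge N\xi$. Its coordinates $b_{ij}=p_{ij}(b)$ are
\begin{align*}
b_{12}&=\xi_1^2+\xi_0\xi_2+g_1\xi_2^2, & b_{02}&=\xi_0\xi_1+g_0\xi_2^2, & b_{01}&=\xi_0^2+g_1\xi_0\xi_2+g_0\xi_1\xi_2,\\
b_{03}&=h_1\xi_0\xi_2+g_0\xi_2\xi_3, & b_{13}&=\xi_0\xi_3+g_1\xi_2\xi_3+h_1\xi_1\xi_2, & b_{23}&=\xi_1\xi_3+h_1\xi_2^2 .
\end{align*}

\begin{theorem}\label{thY}
Let $\calC$ be a genus two curve over a field $k$ of characteristic two. The subspace $(1+\iota)R_2$ of $\calL(2(\Theta_++\Theta_-))$ has dimension six, and its sections vanish to order at least two at the $2$-torsion points. Let $Y\subset\PP^5_k$ be the closure of the image of the rational map that it defines.
\begin{enumerate}
\item $Y$ is a complete intersection of three quadrics. For the model \eqref{model}, the $b_{ij}$ are a basis of $(1+\iota)R_2$, and $Y$ is given by $G=Q=H=0$.
\item $Y$ is normal, and there is a birational morphism $\pi\colon Y\to X$ which is an isomorphism over the smooth locus of $X$.
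\item Over $\kbar$, the singular points of $Y$ are:
\begin{itemize}
\item twelve points of type $A_1$, in the ordinary case;
\item two points of type $A_3$ and two of type $D_4^0$, in the almost ordinary case;
\item one elliptic point of Laufer's type $A_{*,o}+A_{*,o}+A_{*,o}+A_{*,o}+A_{*,o}$, in the supersingular case.
\end{itemize}
\item $Y\subset\PP^5$ is the reduction modulo two of the desingularised Kummer surface of a lift of $\calC$ to characteristic zero.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{secY} and \ref{seclift}. Here we record the consequences of \eqref{N} that are needed for both $Y$ and $\calJ$. Let $S$ be the polynomial ring in four variables, still called $\xi_0,\dots,\xi_3$, with its natural map to $R$. Let $\frb\subset S$ be the ideal generated by the $b_{ij}$, let $Z\subset\PP^3$ be its zero set, and let $K=Q(b)\in\frb^2$.

\begin{proposition}\label{propb}
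\begin{enumerate}
\item $T(z,w)+T(w,z)=\langle b,z\wedge w\rangle$, and $T\xi=TN\xi=0$.
\item The kernel of $S\to R$ is generated by $K$.
\item $Z(\kbar)$ has four points if $g_0\neq0$, two if $g_0=0\neq g_1$, and one if $g_0=g_1=0$.
\item The syzygies of the $b_{ij}$ are generated by the eight identities $\langle b,e_i\wedge\xi\rangle=0$ and $\langle b,e_i\wedge N\xi\rangle=0$. Moreover, $\dim(S/\frb)_n=4$ for $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Polarising $T(z,z)=\ell(z)\bar\ell(z)=Q(\xi\wedge z)$ and using \eqref{N}, we get
\[
T(z,w)+T(w,z)=\ell(z)\bar\ell(w)+\bar\ell(z)\ell(w)=\langle N\xi\wedge z+\xi\wedge Nz,\ \xi\wedge w\rangle=\langle b,z\wedge w\rangle .
\]
If $w$ is $\xi$ or $N\xi$, this vanishes for all $z$. As $\ell$ and $\bar\ell$ are independent, we then have $\ell(w)=\bar\ell(w)=0$, and so $Tw=0$.

(2) On $\calJ$ we have $K=T(N\xi,N\xi)=0$. The quartic $K\in S$ is not zero, as it contains the monomial $\xi_1^2\xi_3^2$. Now apply Proposition \ref{quartic}.

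(3) The points of $Z$ are the eigenvectors $z$ of $N$. If $z_2=0$, then $z$ is a multiple of $e_3$. If $z_2=1$ and the eigenvalue is $\alpha$, the conditions are $z_1=\alpha$, $z_0=\alpha^2+g_1$, $g(\alpha)=0$ and $\alpha z_3=h_1$. Since $g_0$ and $h_1$ do not both vanish, there is one solution for each non-zero root of $g$, and no other.

(4) If the $2\times2$ minors of a $2\times4$ matrix of linear forms generate an ideal of codimension three, then the Eagon--Northcott complex
\[
0\to S(-4)^3\to S(-3)^8\to S(-2)^6\to S
\]
resolves the quotient, and the eight syzygies are the expansions of the $3\times3$ minors obtained by repeating a row \cite[Theorem A2.10]{Eis}. By (3), this applies to the matrix with rows $\xi$ and $N\xi$. The Hilbert series of $S/\frb$ is then $(1-6t^2+8t^3-3t^4)/(1-t)^4=(1+3t)/(1-t)$.
\end{proof}

\section{The equations of the Jacobian in $\PP^{15}$}\label{secJ}

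Consider the bilinear form
\[
B(p,p')=r_0s_1'+r_1s_2'+r_2(r_2'+g_0s_0'+g_1s_1')+h_0s_0s_0'+h_1s_0s_1'+h_2s_1s_1',
\]
which satisfies $B(p,p)=Q(p)$. By Proposition \ref{propT}, the form $T(z,w)+B(\xi\wedge z,\xi\wedge w)$ is alternating. Hence there is a unique $a\in\bigwedge^2V\otimes R_2$ with
\begin{equation}\label{a}
T(z,w)=B(\xi\wedge z,\xi\wedge w)+\langle a,z\wedge w\rangle .
\end{equation}
In terms of the six functions $a_{ij}=p_{ij}(a)$, this reads
\begin{gather*}
T_{00}=\xi_2(\xi_3+h_2\xi_2),\qquad T_{11}=\xi_0\xi_3+h_0\xi_2^2,\qquad T_{33}=\xi_2^2,\\
T_{22}=\xi_3(\xi_3+g_0\xi_1+g_1\xi_0)+h_0\xi_1^2+h_1\xi_0\xi_1+h_2\xi_0^2,\\
T_{01}=a_{23},\qquad T_{02}=a_{13}+\xi_0(\xi_3+h_2\xi_2),\qquad T_{03}=a_{12},\\
T_{12}=a_{03}+\xi_2(h_0\xi_1+h_1\xi_0),\qquad T_{13}=a_{02},\qquad T_{23}=a_{01}+\xi_2\xi_3,
\end{gather*}
and $T_{ji}=T_{ij}+b_{mn}$ whenever $\{i,j,m,n\}=\{0,1,2,3\}$. Since $\iota$ transposes $T$, we have
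\begin{equation}\label{iota}
\iota(a)=a+b .
\end{equation}

Let $P=S[a_{01},\dots,a_{23}]$ be the polynomial ring in which the $a_{ij}$ are variables of degree two, and use \eqref{a} to view $T$ as a matrix over $P$. Let $I\subset P$ be the ideal generated by the following polynomials:
\begin{gather}
(T\xi)_i\quad\text{and}\quad(TN\xi)_i\qquad(0\le i\le3),\label{E1}\\
G(a)\quad\text{and}\quad B(a,b),\label{E2}\\
T_{im}T_{jn}+T_{in}T_{jm}+c\,(T_{ij}+T_{ji})(T_{mn}+T_{nm}).\label{E3}
\end{gather}
In \eqref{E3}, $\{ij,mn\}$ runs over the $21$ unordered pairs, with repetition allowed, of two-element subsets of $\{0,1,2,3\}$, except that $\{03,12\}$ is omitted. So there are eight generators of degree three and $2+20$ of degree four.

\begin{theorem}\label{thJ}
Let $\calC$ be a genus two curve over a field $k$ of characteristic two. Then $|2(\Theta_++\Theta_-)|$ embeds $\calJ$ in $\PP^{15}_k$, and the homogeneous ideal of the image is generated by $72$ linearly independent quadrics. For the model \eqref{model} we have $R=P/I$, the ten products $\xi_i\xi_j$ and the six $a_{ij}$ are a basis of $R_2$, and the quadrics are:
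\begin{itemize}
\item the $20$ Veronese relations, which equate the different ways of writing a quartic monomial in $\xi$ as a product of two quadratic ones;
\item the $30$ products of some $\xi_j$ with a polynomial \eqref{E1}, other than $\xi_3(T\xi)_3$ and $\xi_3(TN\xi)_3$;
\item the $22$ polynomials \eqref{E2} and \eqref{E3}.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thJ} for the model \eqref{model}]
\emph{Step 1: the equations hold on $\calJ$.} For \eqref{E1} this is Proposition \ref{propb}(1). The equation $T\xi=0$ says that $a\wedge\xi=0$, so $a=\xi\wedge z$ for some vector $z$ over $k(\calJ)$. Hence $G(a)=0$, and \eqref{a} gives
\[
B(a,b)=T(z,N\xi)+\langle\xi\wedge z,z\wedge N\xi\rangle=0 .
\]
By \eqref{T}, $T=M\left(\begin{smallmatrix}0&1+\eta\\ \eta&0\end{smallmatrix}\right)M^t$, where $M$ is the $4\times2$ matrix with columns $\ell$ and $\bar\ell$. The middle factor has determinant $c$, and the minors of $M$ are the $T_{ij}+T_{ji}$. Taking $2\times2$ minors gives \eqref{E3}.

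\emph{Step 2: the map $P\to R$ is surjective.} Its image contains $S/(K)$, which is killed by $1+\iota$. By \eqref{iota}, applying $1+\iota$ to the image produces all of $\frb/(K)$. In degree $n\ge1$ the first space has dimension $2n^2+2$, and by Proposition \ref{propb}(4) the second has dimension $2n^2-2$. These add up to $\dim R_n$. So the map is surjective, and moreover
\begin{equation}\label{inv}
R^\iota=S/(K),\qquad (1+\iota)R=\frb/(K).
\end{equation}

\emph{Step 3: its kernel is $I$.} The parts of \eqref{E3} that are quadratic in $a$ are $2\times2$ minors of the alternating matrix $(\langle a,e_i\wedge e_j\rangle)$. They are the six squares $a_{ij}^2$, the twelve products $a_{ij}a_{im}$ with $j\neq m$, and
\[
a_{02}a_{13}+a_{03}a_{12},\qquad a_{01}a_{23}+a_{03}a_{12}.
\]
Together with $G(a)=a_{01}a_{23}+a_{02}a_{13}+a_{03}a_{12}$, they span all quadratic forms in $a$. By induction on the degree in $a$, every element of $P$ is congruent modulo $I$ to some
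\[
F=A+\sum A_{ij}a_{ij},\qquad A,A_{ij}\in S .
\]
Suppose that $F$ vanishes in $R$. Applying $1+\iota$, we see that $\sum A_{ij}b_{ij}$ is a multiple of $K=B(b,b)$ in $S$. After subtracting the same multiple of $B(a,b)$ from $F$, we have $\sum A_{ij}b_{ij}=0$. Now, the parts of \eqref{E1} that involve $a$ are $\langle a,e_i\wedge\xi\rangle$ and $\langle a,e_i\wedge N\xi\rangle$. By Proposition \ref{propb}(4), after subtracting an $S$-linear combination of \eqref{E1} we have $F\in S$. Then $F$ is a multiple of $K$, and $K=\sum(N\xi)_i(TN\xi)_i$ lies in $I$.

\emph{Step 4: the embedding.} The even-degree part of $P$ is generated by the sixteen elements $\xi_i\xi_j$ and $a_{ij}$, subject to the Veronese relations. Since $R=P/I$ and $I$ has no elements of degree two, they form a basis of $R_2$ and embed $\calJ=\operatorname{Proj}R$ in $\PP^{15}$. As $I$ is generated in degrees three and four, the ideal of the image is generated by the Veronese relations, the $32$ products of the $\xi_j$ with \eqref{E1}, and \eqref{E2} and \eqref{E3}. The two omitted products are redundant, because \eqref{a} gives the identities $T(\xi,\xi)=0$ and $T(\xi,N\xi)=T(N\xi,\xi)$ in $P$. The remaining $72$ quadrics span the kernel of the surjection $\operatorname{Sym}^2R_2\to R_4$. This kernel has dimension $136-64=72$, so they are independent.
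\end{proof}

\section{The partial desingularisation of the Kummer surface}\label{secY}

In this section we prove Theorem \ref{thY}, apart from (4), for the model \eqref{model}.

By \eqref{inv}, $X$ is the quartic $K=0$, and the $b_{ij}$ are a basis of the six-dimensional space $(1+\iota)R_2$. By \eqref{iota} and Theorem \ref{thJ}, a point of $\calJ$ is fixed by $\iota$ exactly when $b$ vanishes there. Thus $\calJ[2](\kbar)$ maps bijectively onto $Z(\kbar)$, and the three cases of Proposition \ref{propb}(3) are the ordinary, almost ordinary and supersingular ones. The surface $X\setminus Z$ is smooth, being a free quotient, while $X$ is singular along $Z$ because $K\in\frb^2$.

At a $2$-torsion point with maximal ideal $\mathfrak m$, the involution acts on $\mathfrak m/\mathfrak m^2$ by $-1=1$. If $\xi_n$ does not vanish at this point, then $b_{ij}/\xi_n^2=(1+\iota)(a_{ij}/\xi_n^2)$ lies in $\mathfrak m^2$. This proves the assertion about the order of vanishing.

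\subsection{The morphism to the Kummer surface}
For now, let $Y$ denote the scheme $G=Q=H=0$. Its points are planes in $V$.

\begin{proposition}\label{stable}
If a plane in $V\otimes\kbar$ is stable under $N$, then $Q$ does not vanish at its Pl\"ucker vector.
\end{proposition}

\begin{proof}
Let $p=(s;r)$ be this vector, and suppose that $Q(p)=0$. By \eqref{N}, $\Phi p=\alpha p$ for some $\alpha$. By \eqref{Phi}, this implies
\[
s=s_0(1,\alpha,\alpha^2),\qquad g(\alpha)s_0=0,\qquad r_1=\alpha r_2,\qquad r_0=g'(\alpha)r_2+h_1s_0 .
\]
If $s_0=0$, then $Q(p)=r_2^2$, which forces $p=0$. So we may take $s_0=1$. Then $0=G(p)=r_0$ and $0=Q(p)=r_2^2+h(\alpha)$. This contradicts \eqref{smooth}, with $\beta=r_2$.
\end{proof}

\begin{proposition}\label{pi}
The scheme $Y$ is a geometrically integral surface. There is a morphism $\pi\colon Y\to X$ which is an isomorphism over $X\setminus Z$, with inverse $\xi\mapsto b$.
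\end{proposition}

\begin{proof}
Let $\calU\subset V\otimes\calO_Y$ be the tautological subbundle of rank two, and let $\nu\colon\calU\to(V\otimes\calO_Y)/\calU$ be the map induced by $N$. By \eqref{N},
\[
H(z\wedge w)=G(Nz\wedge w+z\wedge Nw)=\det(z,w,Nz,Nw),
\]
so $\det\nu=0$ on $Y$. By Proposition \ref{stable}, $\nu$ is nowhere zero. Hence $\ker\nu$ is a line subbundle, and it defines a morphism $\pi\colon Y\to\PP^3$. It sends a plane $U$ to the unique point $\xi\in\PP(U)$ with $N\xi\in U$.

Over $\PP^3\setminus Z$, the bundle $\calU$ is spanned by $\xi$ and $N\xi$, so its Pl\"ucker vector is $b$. Since $G(b)$ and $H(b)$ vanish identically and $Q(b)=K$, the maps $\pi$ and $b$ are inverse isomorphisms between the schemes $\pi^{-1}(\PP^3\setminus Z)$ and $X\setminus Z$.

If $\xi\in Z(\kbar)$, the fibre $\pi^{-1}(\xi)$ is the zero set of $Q$ in the projective plane $\PP(\xi\wedge V)$. An eigenvector of $N$ in $V/\langle\xi\rangle$ gives an $N$-stable plane containing $\xi$, so this fibre is a curve, by Proposition \ref{stable}. Thus $Y$ has dimension two and is a complete intersection. In particular it is equidimensional and has no embedded components. As it agrees with $X\setminus Z$ outside finitely many curves, it is geometrically integral, and $\pi$ factors through $X$.
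\end{proof}

So $Y$ is the surface defined in Theorem \ref{thY}. This proves (1), and also (2) except for normality. A complete intersection surface with finitely many singular points is normal, so it remains to prove (3).

\subsection{Locating the singular points}
We now work over $\kbar$. Translation by a $2$-torsion point lifts to a graded automorphism $\tau$ of $R$. The commutator of $\tau$ and $\iota$ acts trivially on $\calJ$ and on $R_1$, so it is the identity. Therefore $\tau$ preserves $R^\iota$ and $(1+\iota)R_2$, and it acts on $X$ and $Y$ compatibly with $\pi$. These translations are transitive on $Z$, so it is enough to study $Y$ along the fibre over $e_3$. As a set, this fibre is the line
\[
E\colon\quad s_0=s_1=s_2=r_2=0 .
\]
Along $E$ we have
\[
dG=r_0\,ds_0+r_1\,ds_1,\qquad dQ=r_0\,ds_1+r_1\,ds_2,\qquad dH=(g_1r_0+g_0r_1)\,ds_0+r_0\,ds_2,
\]
with determinant $r_0^3+g_1r_0r_1^2+g_0r_1^3$. Hence the singular points on $E$ are the points $(r_0:r_1)=(\alpha:1)$ with $g(\alpha)=0$.

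In the chart $r_1=1$, write $t=r_0$, $s=s_0$ and $u=r_2$. The equations $G=Q=0$ become
\begin{equation}\label{chart}
s_1=ts+us_2,\qquad s_2=ts_1+u^2+u(g_0s+g_1s_1)+h_0s^2+h_1ss_1+h_2s_1^2 .
\end{equation}
Near the point $t=\alpha$ of $E$, they determine $s_1$ and $s_2$ as power series in $t+\alpha,s,u$ lying in the ideal $(s,u)$. In these three variables, $Y$ is the hypersurface defined by
\[
H=t(s_2+g_1s)+g_0(s+us_1)+h_1(s_1^2+ss_2).
\]

\subsection{The ordinary case}
Here $g_0\neq0$. Modulo $(s,u)^2$, the equations \eqref{chart} give $s_1\equiv ts$ and $s_2\equiv t^2s$, so $H\equiv g(t)s$. Modulo $(s,u^3)$ they give $s_1\equiv0$ and $s_2\equiv u^2$, so $H\equiv tu^2$. At a root $\alpha$ of $g$, the quadratic part of $H$ is therefore
\[
\alpha u^2+s\big(g'(\alpha)(t+\alpha)+\text{a linear form in }s,u\big).
\]
As $\alpha g'(\alpha)=g_0\neq0$, this defines a smooth conic, and the point has type $A_1$. There are three such points over each of the four points of $Z$.

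\subsection{The almost ordinary case}
Here $g_0=0$ and $g_1h_1\ne0$. At the simple root $0$, give $t,s,u$ the weights $2,2,1$. By \eqref{chart}, $s_1$ and $s_2+u^2$ have weight at least three. Hence
\[
H=t's'+\frac{h_1}{g_1}u^4+(\text{terms of weight}\ge5),\qquad t'=t+\frac{h_1}{g_1}u^2,\quad s'=g_1s+u^2 .
\]
The higher terms divisible by $t'$ or $s'$ can be absorbed into $s'$ or $t'$, one weight at a time. What is left is $t's'+(\text{unit})\,u^4$, so this point has type $A_3$.

At the multiple root $\alpha=\sqrt{g_1}$, we use the local coordinates $s$ and
\[
\rho=t+\alpha+\alpha^2u,\qquad \zeta=u+\sqrt{h(\alpha)}\,s,\qquad \sigma_1=s_1+\alpha s,\qquad \sigma_2=s_2+\alpha^2s .
\]
The equations $G=0$, $Q+\alpha G=0$ and $H=0$ become, in this order,
\begin{equation}\label{mult}
\sigma_1=\rho s+u\sigma_2,\qquad (1+\alpha u)\sigma_2=\zeta^2+\sigma_1(\rho+h_1s+h_2\sigma_1),\qquad (t+h_1s)\sigma_2=h_1\sigma_1^2 .
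\end{equation}
Since $\alpha\ne0$, the factor $t+h_1s$ is a unit. The first and third equations then determine $\sigma_1,\sigma_2$ as power series in $\rho,s,\zeta$, with $\sigma_1\equiv\rho s$ and $\sigma_2\equiv0$ modulo $\rho^2s^2$. The second equation becomes
\[
\zeta^2+e\rho^2s+h_1\rho s^2=0
\]
for a unit $e$. In the coordinates $\zeta'=\sqrt{h_1}\,\zeta/e$, $\rho$ and $s'=h_1s/e$, this is $\zeta'^2+\rho^2s'+\rho s'^2=0$, which is Artin's normal form $D_4^0$ \cite{Art}. So there is one $A_3$ and one $D_4^0$ over each of the two points of $Z$.

\subsection{The supersingular case}
Here $g=x^3$ and $h_1\neq0$, and $Y$ has a single singular point. The equations \eqref{mult} remain valid, with $\alpha=0$ and $\rho=t$. Put $\theta=t+h_1s$, and write $O(n)$ for terms of order at least $n$ in $t,s,\zeta$. The first two equations give $\sigma_1=ts+O(3)$ and $\sigma_2=\zeta^2+\theta ts+O(4)$, and the third becomes
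\[
\theta\zeta^2+F_4(t,s)+O(5)=0,\qquad F_4=ts\,(t^2+h_1ts+h_1^2s^2).
\]
The quartic $F_4$ has four distinct linear factors, none of them proportional to $\theta$.

Blow up the point. The exceptional divisor is the plane cubic $\theta\zeta^2=0$, that is, $2E_0+E_1$ with lines $E_0\colon\zeta=0$ and $E_1\colon\theta=0$. The new surface is singular exactly where this cubic is singular and $F_4$ vanishes, which happens at four points of $E_0\setminus E_1$. Near each of them its equation is $(\zeta/\theta)^2+\theta\psi=0$, where $\psi\equiv F_4/\theta^4$ modulo $\theta$. As the roots of $F_4$ are simple, $\zeta/\theta$, $\theta$ and $\psi$ are local coordinates. These points are thus of type $A_1$, and resolving them adds four $(-2)$-curves $E_2,\dots,E_5$.

The curves $E_1,\dots,E_5$ are disjoint, and each meets $E_0$ transversally in one point. The maximal ideal of the singular point pulls back to the ideal of the divisor
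\[
\Gamma=2E_0+E_1+E_2+E_3+E_4+E_5 .
\]
Since $\calO(-\Gamma)$ has degree one on the lines $E_0$ and $E_1$, we get $2E_0^2+5=-1$ and $E_1^2+2=-1$, so $E_0^2=E_1^2=-3$. The resolution is therefore minimal. Its dual graph is a star with a central $(-3)$-curve and five arms of weights $-3,-2,-2,-2,-2$. The fundamental cycle is $\Gamma$, and by adjunction the canonical divisor has the same degree as $-\Gamma$ on every $E_i$. So the point is minimally elliptic, with the graph $A_{*,o}+A_{*,o}+A_{*,o}+A_{*,o}+A_{*,o}$ of \cite[Table 3]{Lau}. This completes the proof of (3).

\section{Specialisation from characteristic zero and descent to $\FF_2$}\label{seclift}

\subsection{The model in characteristic zero}
We prove Theorem \ref{thY}(4). Let $W$ be a discrete valuation ring of characteristic zero with $W/2W=k$, such as the ring of Witt vectors if $k$ is perfect. Lifting $c$, the $g_i$ and the $h_i$ to $W$ gives a smooth lift \eqref{model} of $\calC$, and Section \ref{seccomplex} applies to its generic fibre. We recall what the classical model is. In characteristic zero the odd part of $R_2$ has dimension six, and it maps the Jacobian onto the desingularised Kummer surface, which is a complete intersection of three quadrics in $\PP^5$ (see \cite[Chapter 16]{CF} and \cite{FTvL}).

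On the generic fibre, define $\tilde b\in\bigwedge^2V\otimes R_2$ by
\[
\langle\tilde b,z\wedge w\rangle=T(z,w)-T(w,z)=\frac{\ell(z)\bar\ell(w)-\bar\ell(z)\ell(w)}{1+2\eta}.
\]
Its six coordinates are odd. The only denominators in our formulas are $x_1-x_2$ and the unit $1+2\eta$, so these coordinates can be reduced modulo two. By Proposition \ref{propb}(1) they reduce to the $b_{ij}$. They are therefore independent, and they form a basis of the odd part of $R_2$.

The vector $\tilde b$ represents the plane $\ell=\bar\ell=0$, so $\tilde b=\xi\wedge z$ with $\ell(z)=\bar\ell(z)=0$. Hence $G(\tilde b)=0$, and Proposition \ref{factor} gives $Q(\tilde b)=0$ and $\langle\Phi\tilde b,\xi\wedge w\rangle=0$ for all $w$. The last condition says that $\Phi\tilde b\in\xi\wedge V$, so $H(\tilde b)=0$ as well. The forms $G,Q,H$ are independent modulo two, so they are a basis of the quadrics containing the classical model. The scheme $G=Q=H=0$ in $\PP^5_W$ is flat, because its fibres are complete intersections. Its generic fibre is the classical model and its special fibre is $Y$, as required.

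The embedding of $\calJ$ is a specialisation too, since the functions $\xi_i\xi_j$ $(i\le j)$ and $T_{ij}$ $(i<j)$ reduce to a basis of $R_2$.

\subsection{The remaining curves over $\FF_2$}
Suppose finally that $k=\FF_2$ and $g=x^2+x$. Over $\FF_4=\FF_2(\omega)$ we may take $\gamma=\omega$ in Section \ref{sectwo}, so both theorems hold there. This gives explicit bases of $R_2\otimes\FF_4$ and $(1+\iota)R_2\otimes\FF_4$. As $\varphi$ runs over either basis, the traces of $\varphi$ and $\omega\varphi$ span the corresponding space over $\FF_2$, and we choose a basis among them. In the new coordinates each of our quadrics has the form $q_0+\omega q_1$, with $q_0,q_1$ defined over $\FF_2$. The ideals of $\calJ$ and $Y$ are Galois stable, so they contain, and are generated by, the corresponding forms $q_0,q_1$. These span spaces of dimension $72$ and $3$.

For Theorem \ref{thY}(4), lift $\calC$ to $\mathbb{Z}_2$. The changes of variables of Section \ref{sectwo} put the lift in the form \eqref{model} over the ring of Witt vectors of $\FF_4$, and the same descent applies, because traces commute with reduction modulo two. The other assertions can be checked over $\kbar$. This completes the proofs of Theorems \ref{thY} and \ref{thJ}, and hence of Theorem \ref{main}. \qed

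\end{document}
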